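\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}

\title[Rationality of $\RR_{g,3}$ and $\RR_{g,\langle3\rangle}$ for $g=5,6$]{Rationality of the moduli spaces of curves of genus five and six with a point or a subgroup of order three in the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

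\begin{document}
\maketitle

\section*{Introduction}
We denote by $\RR_{g,3}$ the moduli space of pairs $(C,\eta)$, where $C$ is a smooth complex projective curve of genus $g$ and $\eta\in\Pic^0(C)$ has order three. Its quotient by the involution $\eta\mapsto\eta^{-1}$ is the moduli space $\RR_{g,\langle3\rangle}$ of curves with a subgroup of order three in the Jacobian. Both are irreducible of dimension $3g-3$.

In genus three both spaces are rational, by Bauer and Catanese \cite{BC}. Bauer and Verra \cite{BV} proved that $\RR_{4,\langle3\rangle}$ is rational. They also showed that $\RR_{4,3}$ is birational to $\mathcal P\times\PP^5$, where $\mathcal P$ is the moduli space of six unordered points of the plane. In the opposite direction, $\RR_{g,3}$ is of general type for $g\ge12$ by Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS}, and for $g=8$ by Bruns \cite{Br}. In between, Garbagnati and Verra \cite{GV} proved that $\RR_{5,3}$ is birational to a moduli space of curves on K3 surfaces with six cusps. We know of no rationality theorem in level three beyond genus four. Our result is the following.

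\begin{main}
For $g=5$ and $g=6$ the moduli spaces $\RR_{g,\langle3\rangle}$ and $\RR_{g,3}$ are rational.
\end{main}

Thus $7$ is the only genus between $3$ and Bruns' value $8$ in which the question stays open. Our methods do not decide it.

Here is an outline of the proof. In genus six the starting point is a discovery of \cite{CEFS}: the module $\bigoplus_nH^0(\eta\otimes(\omega_C\otimes\eta)^n)$ has an unexpected linear syzygy. We regard such a syzygy as an alternating $5\times5$ matrix of linear forms, whose Pfaffians define an elliptic quintic. We then run the construction backwards, so that no result of \cite{CEFS} is needed.

In the first step we attach a curve $X$ of genus $16$ to an elliptic curve $E$ of bidegree $(5,5)$ in the variety $\mathbb F\subset\PP^3\times\check\PP^3$ of incident points and planes. The curve $X$ contains $E$, and the residual curve has genus six and carries a line bundle of order three. One explicit example gives all the generality statements we need. The outcome is:

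\smallskip
\noindent\emph{(1) $\RR_{6,3}$ is birational to the space of elliptic curves of bidegree $(5,5)$ in $\mathbb F$ modulo $\PGL(4)$, and $\eta\mapsto\eta^{-1}$ is projective duality.}
\smallskip

In the second step we reduce this space, and its quotient by duality, to linear algebra. This uses rank two bundles on elliptic curves and a version of Coble's association.

In the third step we turn to genus five. We write equations for the K3 surfaces of \cite{GV} in terms of a double six of lines and six points of $\PP^1$. If $j$ is the Schl\"afli involution of $\mathcal P$, we obtain:

\smallskip
\noindent\emph{(2) $\RR_{5,3}$ is birational to $\mathcal P\times\PP^8$, and $\RR_{5,\langle3\rangle}$ is birational to $\mathcal P/j\times\PP^8$.}
\smallskip

\noindent We conclude with Dolgachev's theorem that $\mathcal P/j$ is rational \cite[\S5]{BV} and a short lemma on $\mathcal P$.

\subsection*{Conventions}
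Quotients are rational quotients, and $\simeq$ denotes birational equivalence. Line bundles on curves and surfaces are often written additively. We use the \emph{no-name lemma}: if $G$ acts generically freely on $Y$ and $\mathcal V$ is an equivariant vector bundle of rank $r$, then $\mathcal V$ descends generically to $Y/G$, so that $\PP(\mathcal V)/G\simeq Y/G\times\PP^{r-1}$. For Severi--Brauer varieties we refer to \cite{GS}.

\section{Elliptic quintics and bilinear forms of rank four}

\begin{definition}
A \emph{datum} $(E,h_1,h_2,\beta)$ consists of a smooth curve $E$ of genus one, two line bundles $h_1,h_2$ of degree five, with $V_i:=H^0(h_i)$, and a tensor
$$\beta\in\Ker\big(V_1\otimes V_2\to H^0(h_1+h_2)\big)$$
of rank four, taken up to a scalar. We require that the four-dimensional spaces $W_i\subset V_i$ with $\beta\in W_1\otimes W_2$ have no base points. The moduli space of data is $\mathcal H$, and $\iota$ is the involution exchanging the indices $1,2$.
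\end{definition}

Choose bases $x_0,\dots,x_4$ of $V_1$ and $y_0,\dots,y_4$ of $V_2$ with $\beta=\sum_{i=1}^4x_iy_i$. Then $E\subset\PP^4\times\PP^4$. Put $\bar x=(x_1,\dots,x_4)$ and $\bar y=(y_1,\dots,y_4)$. Let $o_1$ and $o_2$ be the points $\bar x=0$ and $\bar y=0$, and let $o=(o_1,o_2)$. Projection from $o_1$ and $o_2$ maps $E$ to $\mathbb F=\{\beta=0\}\subset\PP^3\times\PP^3$. We set
$$M_1=\Ker(V_1\otimes\OO_E\to h_1),\qquad M=\Ker(W_1\otimes\OO_E\to h_1).$$

\begin{lemma}\label{irr}
Data form an irreducible family, and $\dim\mathcal H=15$.
\end{lemma}
\begin{proof}
A nonzero map $M\to h_2^{-1}$ would have a kernel of rank two and degree $\ge0$. As a subsheaf of a trivial bundle, this kernel would be trivial, contradicting $H^0(M)=0$. Hence $H^1(M\otimes h_2)=0$ and $h^0(M\otimes h_2)=10$. So $\beta$ varies in an open subset of a $\PP^9$-bundle over the family of all $(E,h_1,h_2,o_1)$, which has $2+4$ moduli. This open subset is not empty, by Section \ref{ex}.
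\end{proof}

\begin{lemma}\label{A}
There is at most one alternating $5\times5$ matrix $A(y)$ of linear forms such that
$$(A(y)x)_0=\beta,\qquad\text{and on $E$:}\quad A(y)x=0,\quad\operatorname{rank}A(y)\le2.$$
Its existence is an open condition on the datum, and $A$ varies algebraically.
\end{lemma}
\begin{proof}
The tensor $\beta$ defines a subbundle $h_2^{-1}\subset M$. The quotient $N$ has rank two and degree zero. Evaluation at $o_1$ gives an exact sequence
$$0\to N\to M_1/h_2^{-1}\to\OO_E\to0.$$
A matrix $A$ as above is a pointwise decomposable section of $\bigwedge^2M_1\otimes h_2$ whose contraction with $o_1$ is $\beta$. Equivalently $A=s\wedge\beta$, where $s\in H^0(M_1/h_2^{-1})$ splits this sequence. If $H^1(N)=0$, then also $H^0(N)=0$, and $s$ exists and is unique.

Conversely, suppose that $s$ exists. Put $T=(W_1\otimes\OO_E)/h_2^{-1}$, so that $0\to N\to T\to h_1\to0$ is exact. We have $H^1(T)=0$, because $T^*=\Ker(W_2\otimes\OO_E\to h_2)$ has no sections. The image of $H^0(T)\to V_1$ contains $W_1$, and it contains $x_0$, the image of $x_0-s$. Hence $H^1(N)=0$.
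\end{proof}

Let $B(x)$ be the analogous matrix with the two factors exchanged, and assume that $A$ and $B$ exist. Put $f=A(y)x$ and $g=B(x)y$. Then
\begin{equation}\label{syz}
f_0=g_0=\beta,\qquad\sum_{i=0}^4x_if_i=\sum_{i=0}^4y_ig_i=0.
\end{equation}
Let $Z\subset\PP^4\times\PP^4$ be defined by the \emph{nine forms} $\beta,f_1,\dots,f_4,g_1,\dots,g_4$. The only point of $Z$ with $\bar x=0$ or $\bar y=0$ is $o$. We put $X=Z\setminus\{o\}$; it contains $E$.

\begin{proposition}\label{X}
Assume that $o$ is a reduced isolated point of $Z$ and that $\dim X=1$. Then $X$ is a projective, local complete intersection curve of bidegree $(15,15)$, with $\omega_X\cong\OO_X(1,1)$. The nine forms are linearly independent.
\end{proposition}
\begin{proof}
Let $a,b$ be the hyperplane classes of $\mathbb F$. The variety $\Sigma=\{\beta=0,\ \bar x\ne0,\ \bar y\neq0\}$ is the total space of $\OO(a)\oplus\OO(b)$ over $\mathbb F$, with fibre coordinates $x_0,y_0$. Let $K_1$ and $K_2$ be the kernels of $\bar x:\OO^4\to\OO(a)$ and $\bar y:\OO^4\to\OO(b)$. By \eqref{syz}, $X\subset\Sigma$ is the zero scheme of the section $(f_1,\dots,f_4,g_1,\dots,g_4)$ of
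$$\mathcal G=(K_1\oplus K_2)(a+b).$$
For suitable constant matrices $\Omega,\Omega'$ this section has the form
$$\phi(\bar x,\bar y)+(-x_0\bar y+y_0\Omega\bar x,\ -y_0\bar x+x_0\Omega'\bar y).$$
The second summand is a map $\OO(a)\oplus\OO(b)\to\mathcal G$ on $\mathbb F$, and it is injective on every fibre. Indeed, a nonzero vector in its kernel would have $x_0y_0\ne0$, and $(\bar x/x_0,\bar y/y_0)$ would be a nonzero tangent vector of $Z$ at $o$.

So the cokernel $\mathcal G'$ is a bundle of rank four, and $X$ is isomorphic to the zero scheme in $\mathbb F$ of the section of $\mathcal G'$ induced by $\phi$. The total Chern class of $\mathcal G'(-a-b)$ is $(1-a^2)^{-1}(1-b^2)^{-1}$. Therefore $c_1(\mathcal G')=4(a+b)$ and
$$c_4(\mathcal G')=(a+b)^4+(a^2+b^2)(a+b)^2+a^2b^2.$$
Since $K_{\mathbb F}=-3(a+b)$ and $a^3b^2=a^2b^3=1$, we get $\omega_X=\OO_X(1,1)$ and both degrees equal $10+4+1$. Finally, the last eight forms have independent linear parts at $o$, while $\beta$ has none.
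\end{proof}

Suppose moreover that $X$ is reduced. Write $X=E\cup C$, where $C$ is the residual curve, and $D=E\cap C$. By liaison \cite{PS},
\begin{equation}\label{link}
\mathcal I_{D/E}\cong\omega_E\otimes\omega_X^{-1},\qquad\mathcal I_{D/C}\cong\omega_C\otimes\omega_X^{-1}.
\end{equation}
Hence $D\in|h_1+h_2|$ has length $10$. As $\chi(\OO_X)=-15$, the curve $C$ has bidegree $(10,10)$ and arithmetic genus $6$.

\begin{definition}
A datum is \emph{good} if:
\begin{itemize}
\item[(a)] $A$ and $B$ exist, $o$ is a reduced isolated point of $Z$, and $X$ is a reduced curve;
\item[(b)] $C$ is a stable curve;
\item[(c)] $A(y)$ and $B(x)$ have rank four at the general point of each component of $C$;
\item[(d)] the nine forms span the space of all $(1,1)$-forms vanishing on $X$.
\end{itemize}
\end{definition}

Being good is an open condition. Indeed, by Lemma \ref{A} and the proof of Proposition \ref{X}, the curves $X$ form a proper flat family near a good datum. So do the curves $C$, because the ideal $\omega_E\otimes\omega_X^{-1}$ of $C$ in $X$ commutes with base change. Conditions (a), (b), (c) are open in such families, and (d) is open by semicontinuity.

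\section{A bielliptic example}\label{ex}

\begin{proposition}\label{good}
There exists a good datum. Hence the general datum is good.
\end{proposition}

We need one fact. \emph{Let $c_{ij}=-c_{ji}$ be nonzero rational numbers, for $i\neq j$ in $\mathbb Z/5$. Then the Pfaffians of the alternating matrix $(c_{ij}w_{i+j})$ define a smooth elliptic normal quintic.} Indeed, rescaling rows, columns and variables gives the Hesse normal form, with parameters $(a:b)$ such that $(a/b)^5=\pm\prod c_{i,i+1}/\prod c_{i,i+2}$. That form is singular only if $ab(a^{10}-11a^5b^5-b^{10})=0$ (see \cite{F2}), and $s^2-11s-1$ has no rational root.

\begin{proof}[Proof of Proposition \ref{good}]
Take
$$A(y)=\begin{pmatrix}0&2y_4&2y_3&-2y_2&-2y_1\\-2y_4&0&y_2&y_1&y_0\\-2y_3&-y_2&0&y_0&y_4\\2y_2&-y_1&-y_0&0&y_3\\2y_1&-y_0&-y_4&-y_3&0\end{pmatrix},\qquad B(x)=-A(x).$$
Here $\beta=f_0=g_0=2(x_1y_4+x_2y_3-x_3y_2-x_4y_1)$, which has the normal form of Section 1 after a linear change of $\bar y$. The quadrics $Q_i=f_i(x,x)$ are
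\begin{align*}
Q_1&=x_2^2+x_1x_3-x_0x_4,&Q_2&=x_4^2-x_1x_2-x_0x_3,\\
Q_3&=-x_1^2+x_3x_4+x_0x_2,&Q_4&=-x_3^2-x_2x_4+x_0x_1.
\end{align*}
The Pfaffians of $A(x)$ are $Q_0=x_0^2+x_2x_3-x_1x_4$ and $-2Q_4$, $2Q_3$, $2Q_2$, $-2Q_1$. They define a smooth elliptic quintic $E$, not containing $o_1$. We embed $E$ diagonally in $\PP^4\times\PP^4$. This gives a datum with $h_1=h_2$, for which $A$ and $B$ are the matrices of Lemma \ref{A}.

The linear parts of $f_i$ and $g_i$ at $o$ are nonzero multiples of $x_{-i}-2y_{-i}$ and $y_{-i}-2x_{-i}$. So $o$ is a reduced isolated point of $Z$. The Pfaffian syzygies give $x_iQ_0\in(Q_1,\dots,Q_4)$ for $i\ge1$. So $Z$ meets the diagonal in $E\cup\{o\}$.

\emph{Points off the diagonal.} The forms $f_i-g_i$ are the polar forms of $Q_1,\dots,Q_4$. In terms of $p_{ij}=x_iy_j-x_jy_i$, the equations $\beta=0$ and $f_i+g_i=0$ read
\begin{equation}\label{Gam}
p_{23}=-p_{14},\quad p_{13}=-3p_{04},\quad p_{12}=-3p_{03},\quad p_{34}=3p_{02},\quad p_{24}=3p_{01}.
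\end{equation}
By the fact above they define a smooth elliptic normal quintic $\Gamma\subset\Gr(2,5)$. Thus, for $x\ne y$, we have $(x,y)\in Z$ if and only if the line $\overline{xy}$ belongs to $\Gamma$ and $x,y$ are conjugate with respect to $Q_1,\dots,Q_4$.

Let $\mathcal U$ be the tautological subbundle on $\Gamma$. By \eqref{Gam}, no line $\ell\in\Gamma$ contains $o_1$, so $\mathcal U$ projects isomorphically onto a subbundle of $\OO^4$. On such a line the trilinear form $v^{t}A(y)x$ is alternating in $v,x$ and symmetric in $x,y$, hence zero. So $\sum_{i\geq1}v_iQ_i$ vanishes on $\ell$ for every $v\in\ell$. Restriction of $Q_1,\dots,Q_4$ therefore defines a map
$$\psi:\OO^4/\mathcal U\to\Sym^2\mathcal U^*,$$
from a bundle of rank $2$ and degree $5$ to one of rank $3$ and degree $15$.

\emph{Claim: $\psi$ is injective on every fibre.} Everything is invariant under $\tau:x_i\mapsto\zeta^ix_i$, where $\zeta=e^{2\pi\sqrt{-1}/5}$, and under $\sigma:x_i\mapsto x_{-i}$. The lines fixed by $\tau$ are the coordinate lines, so $\tau$ acts freely on $\Gamma$. By \eqref{Gam}, the lines of $\Gamma$ fixed by $\sigma$ are of two kinds.

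The first is the line $\ell_0=\{x_4=x_1,\ x_3=x_2,\ 3x_0=x_2-x_1\}$. On it,
$$3Q_1=x_1^2+2x_1x_2+3x_2^2,\qquad3Q_2=(x_1-x_2)(3x_1+x_2),$$
$$9Q_0=-8x_1^2-2x_1x_2+10x_2^2.$$
These three forms are independent, and the first two have no common zero.

The others join $e=(e_0,t,1,1,t)$ to $w=(0,1,-t,t,-1)$, where $3e_0=t^2-1$ and $t^3-t^2-t-1=0$. In $Q_1(\lambda e+\mu w)$ the coefficient of $\mu^2$ is $t(t+1)\neq0$, and that of $\lambda\mu$ is $\frac23(2t-1)(t-1)\ne0$. The restriction of $-Q_4$ is obtained by changing $\mu$ to $-\mu$. So $Q_1$ and $Q_4$ are independent on these lines.

Let $\Delta$ be the divisor where $\psi$ drops rank, and let $\mathcal L$ be its cokernel modulo torsion, of degree $10-\deg\Delta$. The discriminant of $\mathcal L^{-1}\subset\Sym^2\mathcal U$ is a section of a line bundle of degree $10-2\deg\Delta$, and it does not vanish at $\ell_0$. Hence $\deg\Delta\le5$. If $\Delta$ were not empty, it would be one orbit of $\tau$ and would contain a fixed point of $\sigma$. We have just excluded this, and the claim follows.

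\emph{Conclusion.} Factoring the elements of $\mathcal L^{-1}$ as products $x\cdot y$ defines a double cover $C'\to\Gamma$. Its branch divisor has degree $10$ and is invariant under $\tau$, so its multiplicities are at most two. Hence $C'$ is a stable curve of genus $6$. It maps birationally onto a curve $C$ of bidegree $(10,10)$, and $X=E\cup C$ as sets. By Proposition \ref{X} and degree, $X$ is reduced. Then $p_a(C)=6$, so $C'\cong C$. This proves (a) and (b).

Every component of $C$ dominates $\Gamma$, and $\ell_0$ does not meet the quintic $E$. This gives (c).

For (d), split the $(1,1)$-forms vanishing on $X$ into alternating and symmetric ones. The former are the five linear equations of $\Gamma$. The latter are polar forms of quadrics containing $E$. The polar form of $Q_0$ is not among them, since $Q_0,Q_1,Q_2$ are independent on $\ell_0$. So the total dimension is $5+4$.
\end{proof}

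\section{A birational model for $\RR_{6,3}$}

Fix a good datum with $h_1\not\cong h_2$. Let $L_1,L_2$ be the restrictions to $C$ of $\OO(1,0)$ and $\OO(0,1)$, and put $\eta=L_2-L_1$.

\begin{proposition}\label{tors}
The bundle $\eta$ has order three, $L_1=\omega_C+\eta$ and $L_2=\omega_C-\eta$. Moreover $H^0(L_i)=V_i$.
\end{proposition}
\begin{proof}
Where $A(y)$ has rank four, its kernel is spanned by the vector of its signed Pfaffians. On $C$ this vector therefore equals $s\,x$, with $s\in H^0(2L_2-L_1)$. By (c), $s$ vanishes on no component of $C$. It does vanish on $D$, because the Pfaffians vanish on $E$. By \eqref{link}, $D$ is a Cartier divisor on $C$. Since $\deg(2L_2-L_1)=10=\deg D$, the divisor of $s$ is $D$. The same argument applies to $B$. With \eqref{link} we obtain
$$2L_2-L_1=\OO_C(D)=2L_1-L_2,\qquad\omega_C=L_1+L_2-D.$$
Thus $3\eta=0$, $\omega_C=\OO_C(D)$, and the formulas for $L_1,L_2$ follow.

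The spaces $V_i$ restrict injectively to $D$, hence to $C$. Suppose that $\eta=0$. The image of $H^0(\omega_C)$ in $H^0(\omega_C|_D)$ has dimension five, so $V_1$ and $V_2$ have the same image there. Hence the two embeddings of $D$ in $\PP^4$ differ by a projectivity. As $D\notin|2h_i|$, the quadrics through $D$ cut out $E$ in both embeddings. So the projectivity induces an automorphism of $E$ which fixes $D$ and takes $h_1$ to $h_2$. An automorphism of $E$ fixing a subscheme of length $10$ is the identity, which contradicts $h_1\not\cong h_2$. Therefore $\eta\ne0$, and $h^0(L_i)=5$.
\end{proof}

\begin{proposition}\label{uniq}
If $A'(y)$ is an alternating matrix of linear forms with $A'(y)x=0$ on $C$, then $A'$ is a multiple of $A$. The same holds for $B$.
\end{proposition}
\begin{proof}
Put $f'=A'(y)x$. On $E$ each $f'_i$ is a section of $h_1+h_2$ vanishing on $D$, hence a constant multiple of the equation of $D$. The identity $\sum x_if_i'=0$ forces these constants to be zero. So the $f_i'$ vanish on $X$, and by (d) they are combinations of the nine forms. The same identity now reads
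$$l_0\beta+\sum_{i=1}^4l_if_i+\sum_{i=1}^4m_ig_i=0,$$
where the $l_i,m_i$ are linear forms in $x$. They determine $f'$.

The section of $\mathcal G$ defining $X$ in $\Sigma$ is regular, so the coefficients of a relation among its components vanish on $X$. This means that, along $X$, the vector $(l_1,\dots,l_4)$ is proportional to $\bar x$ and $(m_1,\dots,m_4)$ is proportional to $\bar y$. On $E$ the two factors of proportionality lie in $H^0(\OO_E)=\CC$ and $H^0(h_1-h_2)=0$. Hence $l_i=\lambda x_i$ and $m_i=0$ for $i\ge1$. Then $l_0=\lambda x_0$ by \eqref{syz}, and $A'=\lambda A$.
\end{proof}

\begin{theorem}\label{model}
The assignment $(E,h_1,h_2,\beta)\mapsto(C,\eta)$ is a birational map $\mathcal H\dashrightarrow\RR_{6,3}$. It induces $\mathcal H/\iota\simeq\RR_{6,\langle3\rangle}$.
\end{theorem}
\begin{proof}
By Propositions \ref{tors} and \ref{uniq}, the pair $(C,\eta)$ determines the embedding $C\subset\PP^4\times\PP^4$, and the matrices $A,B$ up to scalars. These determine $Z$, and so its component $E$. They also determine $\beta$, which spans the intersection of $\langle f_0,\dots,f_4\rangle$ and $\langle g_0,\dots,g_4\rangle$. So the assignment is generically injective on $\mathcal H$.

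Singular stable curves of genus six have $14$ moduli, and each carries finitely many line bundles of order three. Since $\dim\mathcal H=15$, the general $C$ is smooth. We get a generically injective map between irreducible varieties of the same dimension. Finally, $\iota$ exchanges $L_1$ and $L_2$.
\end{proof}

\section{The rationality of $\RR_{6,3}$ and $\RR_{6,\langle3\rangle}$}

Each space in this section has an involution $\iota$ exchanging the indices $1$ and $2$. We write $Y\approx Y'\times\PP^n$ if both $Y\simeq Y'\times\PP^n$ and $Y/\iota\simeq Y'/\iota\times\PP^n$ hold. We consider three moduli spaces, where $E$ and $E'$ are curves of genus one:
\begin{itemize}
\item $\mathcal N$ parametrizes $(E,h_1,h_2,o_1,o_2)$, with $\deg h_i=5$ and $o_i\in\PP(H^0(h_i)^*)$;
\item $\mathcal N'$ parametrizes $(E',k,D_1,D_2)$, with $k\in\Pic^5(E')$ and $D_1,D_2$ effective divisors of degree five such that $D_1+D_2\in|2k|$;
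\item $\mathcal M$ parametrizes $(E',D_0,D_1,D_2)$, with three effective divisors of degree five such that $D_1+D_2\in|2D_0|$.
\end{itemize}
Their general members have no automorphisms, even if one allows the exchange of indices. So projective spaces naturally attached to these objects define Severi--Brauer varieties over the function field of the moduli space, and over that of its quotient by $\iota$.

\begin{lemma}\label{HN}
$\mathcal H\approx\mathcal N\times\PP^5$.
\end{lemma}
\begin{proof}
The points $o_i$ correspond to hyperplanes $W_i\subset V_i$. For a general point of $\mathcal N$, the map $W_1\otimes W_2\to H^0(h_1+h_2)$ is onto and its kernel contains a tensor of rank four. To see this, specialize to $h_1=h_2$ and $o_1=o_2$ general. A smooth elliptic quintic in $\PP^3$ lies on no quadric, so the kernel is then $\bigwedge^2W_1$.

By Lemma \ref{irr} and dimension, $\mathcal H$ is birational to the family of the projectivized kernels. These are five-dimensional linear subvarieties of $\PP(V_1\otimes V_2)$. The latter contains the distinguished hyperplane $o_1\otimes o_2$, which is invariant under $\iota$. So its Brauer class, and that of its linear subvarieties, is trivial over both function fields.
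\end{proof}

\begin{lemma}\label{NM}
$\mathcal N\approx\mathcal N'$ and $\mathcal M\approx\mathcal N'\times\PP^4$.
\end{lemma}
\begin{proof}
Given $(E,h_1,h_2)$, let $J=\Pic^0(E)$ and $E'=\Pic^2(E)$. Choose $p_i\in E$ with $5p_i\in|h_i|$, and consider on $E'$ the classes
$$k_1=5[2p_1],\qquad k_2=5[2p_2],\qquad k=5[p_1+p_2].$$
They do not depend on the choices. They satisfy $k_1+k_2=2k$, and $k_1-k=h_1-h_2$ in $J$. Both $(E,h_1,h_2)$ and $(E',k_1,k_2,k)$ are classified by $J$ together with this point. In general both have automorphism group $J[5]$, and the construction induces multiplication by $2$ on it. So it is bijective on isomorphism classes and on automorphisms.

For $\ell\in E'$ let $R_\ell\in|2\ell|$ be the ramification divisor of the pencil $|\ell|$. Map $\ell$ to the divisor $R_\ell+r_\ell\in|h_i|$, where $r_\ell$ is the residual point. This map $E'\to|h_i|$ is equivariant for $J[5]$. The projective representation of $J[5]$ on $|h_i|$ is irreducible, so the image spans $|h_i|$. The hyperplane of divisors through $p_i$ pulls back to
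$$[2p_i]+\sum_{\epsilon\in J[2]}[2p_i+\epsilon]\in|k_i|.$$
We obtain canonical isomorphisms $\PP(H^0(h_i)^*)\cong|k_i|$. Sending $o_i$ to the corresponding divisor $D_i$ gives $\mathcal N\approx\mathcal N'$.

The fibre of $\mathcal M\to\mathcal N'$ is $|k|$. Over either function field, its Brauer class $\alpha$ satisfies $5\alpha=0$. Moreover $2\alpha$ is the class of $|2k|$, which has the rational point $D_1+D_2$. Hence $\alpha=0$.
\end{proof}

Let $\Pi\cong\PP^3$ be the hyperplane $\sum\lambda_j=0$ of $\PP^4$. For $\lambda\in\Pi$ with nonzero coordinates, the space
$$P_\lambda=\Big\{a\in\CC^5:\sum\lambda_ja_j=0\Big\}\Big/\CC(1,\dots,1)$$
has dimension three and carries the nondegenerate quadratic form $\sum\lambda_ja_j^2$. Let $Y$ be the projective bundle with fibres $\PP\Hom(P_\lambda,P_\mu)$ over the corresponding open subset of $\Pi\times\Pi$. The group $\mathfrak S_5$ acts on $Y$. This action commutes with the birational involution $\theta:\varphi\mapsto(\varphi^*)^{-1}$, where $\varphi^*$ is the adjoint of $\varphi$.

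\begin{lemma}\label{MY}
$\mathcal M\simeq Y/\mathfrak S_5$, and $\iota$ corresponds to $\theta$.
\end{lemma}
\begin{proof}
Let $D_0=z_1+\dots+z_5$, and let $\mathcal F_i$ be the stable bundle of rank two on $E'$ with determinant $\OO(D_i)$. The space $V=H^0(\mathcal F_1)$ has dimension five and embeds $E'$ as a linear section of $\Gr(2,5)$. Every smooth linear section of dimension one arises in this way (see \cite{F1}). Five general points of the Grassmannian span a general $\PP^4$. So a general triple $(E',D_0,\OO(D_1))$ is equivalent to a general configuration
$$V\subset U_1\oplus\dots\oplus U_5,\qquad U_j=\mathcal F_1|_{z_j},$$
of a five-dimensional subspace in a sum of five unordered planes. We have $\mathcal F_2\cong\mathcal F_1^*\otimes\omega_{E'}(D_0)$. By the residue theorem, the configuration attached to $\mathcal F_2$ is the annihilator $V^\perp\subset\bigoplus U_j^*$.

An equation of $D_1$ trivializes each $\bigwedge^2U_j$, and so gives an alternating form on $\bigoplus U_j$. Let $v$ span the kernel of its restriction to $V$. The map $D_1\mapsto[v]$ from $|D_1|$ to $\PP(V)$ is birational. Indeed, it is the composition of the standard Cremona transformation, with values in the span of $z_1,\dots,z_5$ in $\PP(\bigwedge^2V^*)$, and the map given by the five Pfaffian quadrics through $E'$. The latter is the classical quadro-cubic Cremona transformation \cite{ADHPR}. In the same way $D_2$ is equivalent to a point $[v']\in\PP(V^\perp)$. Thus $\mathcal M$ is birational to the space of configurations $(U_j,V,[v],[v'])$, and $\iota$ is duality.

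Write $v=\sum v_j$ and $v'=\sum v_j'$, and put $\lambda_j=v'_j(v_j)$. Then $\sum\lambda_j=0$, and in general $U_j=\CC v_j\oplus\Ker v_j'$. The projection of $V$ to $\bigoplus\CC v_j$ lies in the hyperplane $v'=0$. So $V$ meets $\bigoplus\Ker v_j'$ in a line, spanned by a vector $w=\sum w_j$. Dually we obtain $w'=\sum w_j'\in V^\perp$ with $w_j'(v_j)=0$. Put $\mu_j=w_j'(w_j)$, so that $\sum\mu_j=0$. We have
$$\langle v,w\rangle\subset V\subset\langle v',w'\rangle^\perp.$$
In the bases $v_j,w_j$ the quotient $\langle v',w'\rangle^\perp/\langle v,w\rangle$ is $P_\lambda\oplus P_\mu$. The image of $V$ in it is the graph of a map $\varphi:P_\lambda\to P_\mu$.

Rescaling $v,w,v',w'$ only rescales $\lambda,\mu,\varphi$. Conversely, every general triple $(\lambda,\mu,\varphi)$ defines a configuration by the same formulas. This proves $\mathcal M\simeq Y/\mathfrak S_5$, and it also justifies the generality assumptions made above. The dual configuration has the same $\lambda$ and $\mu$, and the annihilator of the graph of $\varphi$ is the graph of $-(\varphi^*)^{-1}$.
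\end{proof}

\begin{lemma}\label{theta}
There is an $\mathfrak S_5$-equivariant birational map $Y/\theta\dashrightarrow Y$.
\end{lemma}
\begin{proof}
In suitable orthonormal bases a general $\varphi$ is $\diag(a_1,a_2,a_3)$. The bases are unique up to signs and a simultaneous permutation. Define $\kappa(\varphi)=\diag(b_1,b_2,b_3)$ in the same bases, where
$$b_1=a_1(a_2^2-a_3^2),\qquad b_2=a_2(a_3^2-a_1^2),\qquad b_3=a_3(a_1^2-a_2^2).$$
Up to a scalar this is independent of all choices. So $\kappa$ is an equivariant rational self-map of $Y$ over $\Pi\times\Pi$. It is invariant under $\theta$, which replaces $a_i$ by $a_i^{-1}$.

In general the $b_i^2$ are distinct and nonzero, so $\kappa(\varphi)$ determines the bases. The point $(a_1:a_2:a_3)$ lies on the line $\sum b_ia_i=0$ and on the smooth conic $\sum b_i/a_i=0$. Hence $\kappa$ has degree two, and it is the quotient by $\theta$.
\end{proof}

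\begin{theorem}
$\RR_{6,3}$ and $\RR_{6,\langle3\rangle}$ are rational.
\end{theorem}
\begin{proof}
Lemmas \ref{HN} and \ref{NM} give $\mathcal H\approx\mathcal M\times\PP^1$. By Theorem \ref{model} and Lemmas \ref{MY} and \ref{theta}, both moduli spaces are birational to $Y/\mathfrak S_5\times\PP^1$. Two applications of the no-name lemma give $Y/\mathfrak S_5\simeq\Pi/\mathfrak S_5\times\PP^{11}$. Finally, $\Pi/\mathfrak S_5$ is the weighted projective space $\PP(2,3,4,5)$.
\end{proof}

\section{Double sixes and K3 surfaces with six cusps}

Consider triples $(\hat S,H,\mathcal E)$ of the following kind. The surface $\hat S$ is a K3 surface, and $H$ is a nef class with $H^2=8$. Orthogonal to $H$ there are six disjoint $A_2$-configurations $R_i'+R_i''$ of smooth rational curves, and
$$3\mathcal E=\sum(R_i'+2R_i'').$$
Let $M$ be the lattice generated by $\mathcal E$ and these twelve curves. The triples with $\Pic\hat S=\mathbb ZH\oplus M$ are dense in an irreducible moduli space $\mathcal K$ of dimension seven, denoted by $\mathcal F^\perp_{5,3}$ in \cite{GV}. We use the following result.

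\begin{theorem}[{Garbagnati--Verra \cite[Theorem 1.1]{GV}}]\label{GV}
The moduli space of quadruples $(\hat S,H,\mathcal E,C)$, with $(\hat S,H,\mathcal E)\in\mathcal K$ and $C\in|H|$, maps birationally onto $\RR_{5,3}$ by taking $(C,\mathcal E|_C)$.
\end{theorem}

Let $q$ be the Pl\"ucker form on $\Lambda=\bigwedge^2\CC^4$. A \emph{six} is a set of six disjoint lines on a smooth cubic surface, so that $\mathcal P$ is the space of sixes modulo $\PGL(4)$, or equivalently modulo $SO(q)$. A six and its conjugate are represented by isotropic vectors $a_i,b_i\in\Lambda$ with
$$q(a_i,b_j)=\delta_{ij},\qquad G_{ij}:=q(a_i,a_j)\neq0\quad(i\ne j).$$
The polarity of the Schur quadric exchanges the two sixes \cite{DK}. Hence the space of sixes modulo $O(q)$ is $\mathcal P/j$.

Take general $t_1,\dots,t_6\in\CC$ and $T=\diag(t_i)$. Define an alternating matrix $\gamma$ by $\gamma_{ij}=G_{ij}/(t_i-t_j)$. \emph{It is invertible, and all off-diagonal entries of $c=\gamma^{-1}$ are nonzero.} To see this, group the $t_i$ in three pairs and let each pair collide. After rescaling, $\gamma$ tends to an invertible matrix with three diagonal blocks, and any given pair of indices can be one of the blocks.

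Put $e_i=\sum_jc_{ij}a_j$. As for Cauchy matrices, $G=T\gamma-\gamma T$ implies $cGc^t=Tc-cT$. Thus
\begin{equation}\label{gram}
q(e_i,e_j)=(t_i-t_j)c_{ij},\qquad q(b_i,e_j)=c_{ji}.
\end{equation}
Let $T$ act on $\Lambda$ by $Te_i=t_ie_i$, write $z=\sum z_ie_i$, and define
$$S=\{q(z,z)=q(z,Tz)=q(Tz,Tz)=0\}\subset\PP(\Lambda).$$
Viewing $c$ as a symplectic form, we have $q(z,z')=c(Tz,z')-c(z,Tz')$. So the three equations say that $L(z)=\langle z,Tz,T^2z\rangle$ is isotropic for $c$.

\begin{lemma}\label{smooth}
Away from the six points $e_i$, the scheme $S$ is a smooth surface.
\end{lemma}
\begin{proof}
By \eqref{gram}, no point of $S$ has exactly two nonzero coordinates. If $z\in S$ has at least three, then $L(z)$ is Lagrangian. If moreover $z_j=0$, then $L(z)$ contains the $c$-orthogonal of the hyperplane $z_j=0$. This is the $j$-th column of $\gamma$, which has five nonzero entries. So it suffices to treat points with at most one zero coordinate. We use that $L(z)$ is Lagrangian for $c$ exactly when its annihilator is Lagrangian for $\gamma$.

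If all $z_k\neq0$, the annihilator is $\langle y,Ty,T^2y\rangle$, where $y_k=z_k^{-1}\prod_{l\ne k}(t_k-t_l)^{-1}$. The equations become
$$G(y,y)=G(y,Ty)=G(Ty,Ty)=0.$$
As $t$ varies, $(y,Ty)$ ranges over an open subset of the smooth variety of bases of $G$-isotropic planes. Generic smoothness gives the assertion at these points.

On the hyperplane $z_j=0$ the annihilator is spanned by $w$, $Tw$ and the $j$-th unit vector, where $w_j=0$ and $w_k=z_k^{-1}\prod_{l\ne j,k}(t_k-t_l)^{-1}$. The equations become
$$G(w,w)=0,\qquad\sum_kG_{jk}w_k=0,\qquad\sum_k\frac{G_{jk}w_k}{t_j-t_k}=0.$$
The first two define a smooth quadric surface, independent of $t$. The third has a nonzero derivative with respect to $t_k$. By generic smoothness, $S\cap\{z_j=0\}$ is a smooth curve at the points in question, and so $S$ is smooth there.
\end{proof}

For $z\neq e_i$ in $S$, the plane $\langle z,Tz\rangle$ is a pencil of lines in $\PP^3$, that is, a point of $\mathbb F$. Let $H$ be the hyperplane class of $S$.

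\begin{proposition}\label{cusp}
The points $e_i$ are singularities of type $A_2$. The map to $\mathbb F$ extends to the minimal resolution $\hat S$. If $L_1,L_2$ are the pullbacks of the two hyperplane classes, then $(\hat S,H,H-L_1)$ is a triple as above.
\end{proposition}
\begin{proof}
Near $e_i$ use $w=(T-t_i)z$ as coordinates. By \eqref{gram}, the equations $q(z,w)$ and $q(z,z)$ have linear parts $q(e_i,w)$ and $2q(b_i,w)$. The vectors $e_i$ and $b_i$ are independent, again by \eqref{gram}, and they span an isotropic plane. Here we use that $b_i$ is isotropic, which is the double six condition. The remaining equation $q(w,w)$ has rank two on $\langle e_i,b_i\rangle^\perp/e_i$. So $e_i$ is a singularity of type $A_{n_i}$ with $n_i\ge2$, and $S$ is a K3 surface with rational double points.

Blow up the six points. The exceptional divisor $R_i$ consists of two lines $R_i',R_i''$, corresponding to the two maximal isotropic spaces through $\langle e_i,b_i\rangle$. The map to $\mathbb F$ extends by $\langle e_i,w\rangle$. With a suitable labelling, $\xi=L_1-L_2$ satisfies $\xi R_i'=-1$ and $\xi R_i''=1$.

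Let $\mathcal U\subset\Lambda\otimes\OO$ be the tautological bundle of rank two. Then $\det\mathcal U=-L_1-L_2$ and $\mathcal U^\perp/\mathcal U=\xi\oplus\xi^{-1}$. The map $(z,Tz):\OO(-H)^2\to\mathcal U$ has cokernel $\bigoplus\OO_{R_i}(R_i)$. Therefore
$$L_1+L_2=2H-\sum R_i,\qquad\xi^2=-2\operatorname{ch}_2(\mathcal U)=-2H^2-\sum R_i^2=-4.$$
Moreover $\xi H=0$. Indeed, a general hyperplane section of $S$ is a linear section of
$$\mathcal X=\{q(z,z)=q(z,z')=q(z',z')=0\}\subset\PP(\CC^2\otimes\Lambda)$$
which avoids the tensors of rank one. The degrees of $L_1$ and $L_2$ are constant on the irreducible family of such curves, and they are exchanged by $O(q)$.

On $\hat S$, the class $\xi$ has degrees $-1$ and $1$ on the two ends of the $i$-th exceptional chain, and degree zero on its other curves. Its orthogonal projection to this chain has square $-2(n_i-1)/(n_i+1)\le-2/3$. The component of $\xi$ orthogonal to all six chains is thus orthogonal to $H$ and has square $\ge0$. By the Hodge index theorem it is zero, and all $n_i=2$. Hence $3\xi=\sum(R_i'-R_i'')$, that is, $3(H-L_1)=\sum(R_i'+2R_i'')$.
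\end{proof}

We now remove the choice of an affine coordinate. For vectors $u_1,\dots,u_6\in\CC^2$ put $\gamma_{ij}=G_{ij}/[u_i,u_j]$, where the brackets denote determinants, and $c=\gamma^{-1}$. Define $e_1,\dots,e_6$, up to $SO(q)$, by
\begin{equation}\label{cov}
q(e_i,e_j)=[u_i,u_j]\,c_{ij},\qquad\det(e_1,\dots,e_6)=\det(c)\det(a_1,\dots,a_6).
\end{equation}
For $u_i=(1,t_i)$ this agrees with \eqref{gram}. Replacing $a_i,u_i$ by $\lambda_ia_i,\mu_iu_i$ multiplies $e_i$ by $\mu_i^2\lambda_i^{-1}$. The formulas are compatible with $SL(2)$, $O(q)$ and $\mathfrak S_6$, and applying them twice returns the $a_i$. The surface $S$ is the section of $\mathcal X$ by $\PP(P)$, where $P=\bigoplus\CC\,u_i\otimes e_i$.

Let $\mathcal B$ be the variety of ordered sixes $([a_i])$ together with six points $[u_i]\in\PP^1$.

\begin{proposition}\label{K}
$\mathcal K\simeq\mathcal B/(SL(2)\times SO(q)\times\mathfrak S_6)$. The nontrivial element of $O(q)/SO(q)$ exchanges $H-L_1$ and $H-L_2$.
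\end{proposition}
\begin{proof}
The only quadric through $S$ which is singular at $e_i$ is the member $t=t_i$ of the family $q((T-t)z,(T-t)z)$. This family is a smooth conic in the net of quadrics through $S$. So $(\hat S,H)$ determines the conic and the six points $t_i$ on it. After choosing the coordinate $t$, it determines $T$, and also $q$ as the member $t=\infty$. Thus it determines the pairs $([e_i],[u_i])$ up to $SL(2)\times O(q)\times\mathfrak S_6$, and by \eqref{cov} also the pairs $([a_i],[u_i])$. An element of $O(q)\setminus SO(q)$ exchanges the distinct classes $L_1$ and $L_2$. So our triples are parametrized generically injectively by the stated quotient, which has dimension $4+3$.

It follows that a very general $\hat S$ in our family has Picard number $13$. The class $H$ is primitive, since $|H|$ is birational. The lattice $M$ has discriminant $3^4$. It is primitive, because a $3$-divisible set of cusps on a K3 surface has six or nine elements \cite{Ba}. As $8$ and $3^4$ are coprime, $\Pic\hat S=\mathbb ZH\oplus M$. Hence our family is dense in $\mathcal K$.
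\end{proof}

\section{The rationality of $\RR_{5,3}$ and $\RR_{5,\langle3\rangle}$}

\begin{theorem}\label{five}
$\RR_{5,3}\simeq\mathcal P\times\PP^8$ and $\RR_{5,\langle3\rangle}\simeq\mathcal P/j\times\PP^8$.
\end{theorem}
\begin{proof}
We have $|H|=\PP(P^*)$, and the vector $u_i\otimes e_i$ scales by $\mu_i^3\lambda_i^{-1}$. Consider on $\mathcal B$ the equivariant bundles
$$\mathcal V=\bigoplus\langle a_i\rangle\otimes\langle u_i\rangle^{-3},\qquad\mathcal V'=\bigoplus\langle a_i\rangle\otimes\langle u_i\rangle.$$
The classes $H-L_1$ and $H-L_2$ restrict to inverse line bundles on a general $C\in|H|$. By Theorem \ref{GV} and Proposition \ref{K}, the two moduli spaces are therefore birational to $\PP(\mathcal V)/(SL(2)\times\Gamma\times\mathfrak S_6)$, with $\Gamma=SO(q)$ and $\Gamma=O(q)$ respectively.

The subgroup $\{\pm1\}\times\{\pm1\}$ acts trivially on $\mathcal B$, and the quotient group acts generically freely. This subgroup acts on $\mathcal V$ and $\mathcal V'$ by the same character. So $\Hom(\mathcal V,\mathcal V')$ descends generically and has an invertible invariant rational section. We may therefore replace $\mathcal V$ by $\mathcal V'$.

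The $a_i$ form a basis of $\Lambda$. Hence summation identifies $\PP(\mathcal V')$ birationally with the product of the variety of ordered sixes and $\PP(\CC^2\otimes\Lambda)$. Dividing by $SL(2)\times\mathfrak S_6$, we see that the two moduli spaces are birational to
$$\big(\{\text{sixes}\}\times\Gr(2,\Lambda)\big)/\Gamma.$$

Over the function field $K$ of $\mathcal P$, respectively of $\mathcal P/j$, this is the variety of lines in a five-dimensional Severi--Brauer variety, a form of $\PP(\Lambda)$. That form contains the quadric $q=0$, so its class is killed by $2$. Its index divides $6$ and has the same prime factors as its period, so the index is at most two. It therefore contains a twisted line. A twisted Grassmannian with a $K$-point is $K$-rational, since it contains the big cell. Here its dimension is eight.
\end{proof}

\begin{lemma}\label{P}
$\mathcal P\times\PP^5$ is rational.
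\end{lemma}
\begin{proof}
Sixes on a cubic surface correspond to its linear determinantal representations \cite{Be}. So $\mathcal P$ is birational to the space of four-dimensional spaces $F$ of $3\times3$ matrices, modulo $\PGL(3)\times\PGL(3)$. The spaces $\PP(F)$ form the projectivization of a vector bundle over an open subset of $\mathcal P$, namely the dual of the bundle of anticanonical sections. Hence adding a point of $\PP(F)$ and a line through it gives a variety birational to $\mathcal P\times\PP^5$.

Move the point to the identity matrix $I$ and the line to $\langle I,d\rangle$, with $d$ diagonal and traceless. The remaining group is the normalizer $N$ of the diagonal torus of $\PGL(3)$, acting by conjugation. Let $\mathfrak n$ be the space of matrices with zero diagonal. Then $F\cap\mathfrak n$ is a line $\langle y\rangle$, and $F$ is determined by a point of $\PP(\CC^9/\langle I,d,y\rangle)$. The group $N$ acts generically freely on $\PP(\mathfrak n)$. So the no-name lemma gives
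$$\mathcal P\times\PP^5\simeq\PP(\mathfrak n)/N\times\PP^1\times\PP^5.$$
The quotient of $\PP(\mathfrak n)$ by the torus is birational to $\PP^2\times\PP^1$, with coordinates
$$(y_{12}y_{21}:y_{13}y_{31}:y_{23}y_{32}),\qquad(y_{12}y_{23}y_{31}:y_{21}y_{32}y_{13}).$$
The group $\mathfrak S_3$ acts linearly on both factors and faithfully on the first. Thus $\PP(\mathfrak n)/N\simeq\PP^2/\mathfrak S_3\times\PP^1$, which is rational.
\end{proof}

\begin{theorem}
$\RR_{5,3}$ and $\RR_{5,\langle3\rangle}$ are rational.
\end{theorem}
\begin{proof}
Combine Theorem \ref{five} with Lemma \ref{P} in the first case. In the second, combine it with Dolgachev's theorem that $\mathcal P/j$ is rational \cite[\S5]{BV}.
\end{proof}

\begin{remark}
Lemma \ref{P} and the equivalence $\RR_{4,3}\simeq\mathcal P\times\PP^5$ of \cite{BV} also show that $\RR_{4,3}$ is rational.
\end{remark}

\end{document}
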